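\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\qwB}{\mathsf{qw}\mathscr{B}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\tr}{\operatorname{tr}}

\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{lemma}[subsubsection]{Lemma}

\begin{document}

\title[Generalized seminormal bases]{Quantum walled Brauer algebra: generalized seminormal bases and the Jordan structure of Jucys--Murphy elements}
\author{Claude}
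\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the seminormal form of the Specht modules of the quantum walled Brauer algebra $\qwB_{m,n}$ to nongeneric parameters. A closed formula gives a basis that brings all Jucys--Murphy elements to Jordan form, and we find the action of the generators on it. Let $e\leq\infty$ be the order of the Hecke parameter. For $m\geq3$, we prove that such bases exist in all Specht modules, for every value of the second parameter, if and only if $n<e$ and $m\leq e+1$. We also determine, for all parameter values, the Specht modules on which the Jucys--Murphy elements are diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the family of Jucys--Murphy elements of the quantum walled Brauer algebra $\qwB_{m,n}$ at the parameter values where the algebra is not semisimple. There are two essential parameters, the Hecke parameter $q$ and a loop parameter $\rho$. The values $\rho=q^r$, $r\in\oZ$, are those at which the algebra acts on mixed tensor products of the natural $U_qg\ell(M|N)$ representations (see, e.g., \cite{BKT}). We write $e\in\{2,3,\dots,\infty\}$ for the multiplicative order of $q$.

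For generic $q$ and $\rho$, Semikhatov and Tipunin \cite{ST} constructed seminormal bases of the Specht modules and showed that these diagonalize the Jucys--Murphy elements. Their formulas have poles at $\rho=q^r$. In \cite[Sec.~6]{ST}, they asked for a \emph{generalized seminormal basis} at these values, in which the Jucys--Murphy elements have Jordan form, and for the common Jordan structure of the family. We obtain the following results.
\begin{itemize}
\item[(i)] We construct such a basis for every $\rho$, with explicit formulas for all generators (Theorem~\ref{Thm:main}). The construction covers all Specht modules when $e>\max(m,n,2)$, and some Specht modules for smaller $e$. Each joint generalized eigenspace is the regular module over an algebra $\oC[x_1,\dots,x_\ell]/(x_1^2,\dots,x_\ell^2)$. The basis is compatible with the Jantzen filtration and descends to the simple modules (Theorem~\ref{thm:form}).

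\item[(ii)] For arbitrary $q$ and $\rho$, we find exactly which Specht modules have a seminormal basis in the usual sense (Theorem~\ref{Thm:diag}).

\item[(iii)] We find the exact range in which the problem is solvable. For $m\geq3$, all Specht modules of $\qwB_{m,n}$ have generalized seminormal bases for every $\rho$ if and only if $n<e$ and $m\leq e+1$ (Theorem~\ref{Thm:range}).
\end{itemize}

Much is known about the nonsemisimple algebras by other methods. Rui and Song gave a semisimplicity criterion and classified the simple modules \cite{RS}, and they determined the decomposition numbers \cite{RS2}. Si and Song \cite{SS} used an orthogonal basis to compute Gram determinants and blocks. Brundan \cite{Br17} placed the whole family of algebras within a Kac--Moody categorical action.

The work closest to (i) is that of Brundan and Stroppel. They described level-two Hecke algebras in terms of Khovanov's arc algebra \cite{BS3} (also see \cite{Br12}), and proved that the classical walled Brauer algebra is Morita equivalent to a truncated arc algebra \cite{BS5}. Hirota \cite{Hi} recently made the latter equivalence compatible with the Jucys--Murphy elements, whose nilpotent parts then reverse circles in cup diagrams. For $e=\infty$, the shape of the generalized eigenspaces in (i) is therefore the expected one, and our loop diagrams are a version, on a cylinder, of the stretched cup diagrams of \cite{BS3}. What we add in (i) is a closed formula inside the Specht modules of the quantum algebra, the action of its defining generators, and validity at roots of unity. No equivalence of categories is used.

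Our basis vectors are divided differences of seminormal vectors. Deforming a parameter in order to recover nonsemisimple structure from a seminormal form is an idea used for cyclotomic Hecke algebras by Hu and Mathas \cite{HM}; it also underlies the derivative tableaux of \cite{FGR}. The operators $y_k$ and $\psi_k$ below are modeled on those of Brundan and Kleshchev \cite{BK}, and our exponents are variants of the degree of a tableau in \cite{BKW}. A precursor of (ii) is the calculation by Ellers and Murray \cite{EM} of the minimal polynomial of the last Jucys--Murphy element on Specht modules of symmetric groups.

In Sec.~\ref{sec:generic}, we state the results of \cite{ST} that we use. In Sec.~\ref{sec:loops}, we describe the coincidences among the eigenvalues at $\rho=q^r$ by loop diagrams. The basis is constructed in Sec.~\ref{sec:basis}. In Sec.~\ref{sec:roots}, we allow arbitrary roots of unity and prove (ii) and (iii). Notation and elementary facts about Young diagrams are collected in the Appendix.

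\section{Specht modules and their generic seminormal form}\label{sec:generic}

\subsection{The algebra}
Let $m,n\geq1$, $q\in\oC\setminus\{0,1\}$, and $\rho\in\oC\setminus\{0\}$. The algebra $\qwB_{m,n}$ has generators $g_1,\dots,g_{m-1}$, $h_1,\dots,h_{n-1}$, and $E$. The $g_j$ and the $h_i$ generate two commuting Hecke algebras, with $(g_j-1)(g_j+q)=(h_i-1)(h_i+q)=0$. The element $E$ commutes with $g_j$ and $h_j$ for $j\geq2$, and
\begin{gather*}
E^2=(1-\rho)E,\qquad Eg_1E=Eh_1E=(1-q)E,\\
Eg_1h_1^{-1}E\,(g_1-h_1)=(g_1-h_1)\,Eg_1h_1^{-1}E=0.
\end{gather*}
This is the algebra of \cite{ST} with the rescaling freedom fixed by $\alpha=\kappa=1$, and with $q=-\beta$, $\rho=-\theta$, and $E=(1-q)\mathscr{E}$.

We set $T_k=h_{n-k}$ for $k<n$ and $T_k=g_{k-n}$ for $k>n$. The Jucys--Murphy elements $J_1,\dots,J_{m+n}$ are the commuting elements given by $J_1=1$ and
\begin{equation}\label{JM}
\begin{gathered}
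J_{k+1}=q^{-1}T_kJ_kT_k\quad(k\neq n),\\
J_{n+1}=1-\sum_{s=1}^{n}q^{s-1}h_{s-1}^{-1}\cdots h_1^{-1}\,E\,h_1^{-1}\cdots h_{s-1}^{-1}.
\end{gathered}
\end{equation}

\subsection{Specht modules}\label{specht}
We fix Young diagrams $\lambda'$ and $\lambda$ with $f=m-|\lambda'|=n-|\lambda|\geq0$, and let $\Sp$ be the corresponding Specht module, with its basis of link states \cite[Sec.~4.1]{ST}. We need the following features of that construction.

The matrices of the generators are regular functions of $(q,\rho)$, and the matrices of the $h_i$ are independent of $\rho$. Let $\Sp^0$ be the span of the link states whose $f$ arcs are nested next to the wall. These states are labeled by pairs of standard tableaux of shapes $\lambda'$ and $\lambda$. The space $\Sp^0$ generates $\Sp$ under the two Hecke algebras and is stable under $g_j$ and $h_j$ with $j>f$. If $f\geq1$, then every $u\in\Sp^0$ satisfies
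\begin{equation}\label{nested}
Eu=(1-\rho)u,\qquad g_ju=h_ju\quad(1\leq j<f),
\end{equation}
where the second relation slides a crossing along the arcs. If $f=1$, then $E\Sp\subseteq\Sp^0$.

\subsection{Paths}\label{paths}
We regard the standard triples of \cite{ST} as \emph{paths} of $m+n$ steps from $(\emptyset,\emptyset)$ to $(\lambda',\lambda)$. The first $n$ steps are called \emph{white}. They build the second diagram box by box, and form a standard tableau $W$ of some shape $\tl\supseteq\lambda$. The other $m$ steps are called \emph{black}. Each has one of two \emph{types}: it is an \emph{addition} of a box to the first diagram or a \emph{removal} of a box from the second. If step $k$ of a path $\pt$ involves a box of content $\Gamma$ (see \ref{notation}), we set
\begin{equation*}
w_k(\pt)=\begin{cases}\rho\,q^{-\Gamma}&\text{for a removal},\\ q^{\Gamma}&\text{otherwise}.\end{cases}
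\end{equation*}
For $k\neq n$, we let $s_k\pt$ be the result of exchanging steps $k$ and $k+1$. It need not be a path.

A path has a \emph{mobile element} if step $n+1$ removes the box added at step $n$. Let $\nu$ be the second diagram before these two steps. Replacing that box by any box addable to $\nu$ gives a set of paths $\Orb(\pt)$. We let $c(\pt)$ be the residue at $z=w_n(\pt)$ of
\begin{equation*}
G_\nu(z)=\frac{\prod_{\Box\text{ removable from }\nu}\,(z-q^{\Gamma(\Box)})}{\prod_{\Box\text{ addable to }\nu}\,(z-q^{\Gamma(\Box)})}.
\end{equation*}

\subsection{The generic formulas}\label{generic}
We set $\zeta(x)=(1-qx)/(1-x)$. The following is the content of \cite[Secs.~5.3--5.7]{ST}, with the admissible choice $\eta(x)=\zeta(1/x)$. For generic $(q,\rho)$, the module $\Sp$ is irreducible and has a basis $v_\pt$ labeled by paths, such that $J_kv_\pt=w_k(\pt)v_\pt$ and
\begin{align}
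T_kv_\pt&=\frac{1-q}{1-x}\,v_\pt+\zeta(x^{\pm1})\,v_{s_k\pt},\qquad x=\frac{w_k(\pt)}{w_{k+1}(\pt)},\label{Tv}\\
Ev_\pt&=\bigl(1-w_{n+1}(\pt)\bigr)\sum_{\ps\in\Orb(\pt)}c(\ps)\,v_\ps.\label{Ev}
\end{align}
The exponent in \eqref{Tv} is $+1$ for $k>n$ and $-1$ for $k<n$, and $v_{s_k\pt}=0$ if $s_k\pt$ is not a path. The right-hand side of \eqref{Ev} is zero if $\pt$ has no mobile element. The $v_\pt$ are orthogonal under a nondegenerate symmetric form for which the generators are self-adjoint.

\subsection{Specialization}\label{special}
Now let $(q,\rho)$ be arbitrary. The \emph{weight} of a path is the vector $\mu\in\oC^{m+n}$ of the values of $w_1,\dots,w_{m+n}$. We let $P(\mu)$ be the set of paths of weight $\mu$, and $\Sp_\mu$ the \emph{weight space}, i.e., the joint generalized eigenspace of the $J_k$. On it we set $y_k=\mu_k^{-1}J_k-1$.

A \emph{seminormal basis} is a basis that diagonalizes all the $J_k$. A \emph{generalized seminormal basis} is one in which each $J_k$ becomes a Jordan matrix after a reordering and rescaling of the basis, which may depend on $k$. Such a basis is a union of bases of the weight spaces, and each $y_k$ sends every basis vector to a multiple of a basis vector.

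Identities between regular functions of $(q,\rho)$ extend from generic values to all values. Applying this to the characteristic polynomial of a linear combination of the $J_k$, we obtain $\dim\Sp_\mu=|P(\mu)|$. Likewise, $T_k$ commutes on $\Sp$ with $J_k+J_{k+1}$, with $J_kJ_{k+1}$, and with all $J_l$, $l\neq k,k+1$.

\begin{lemma}\label{lemma:transfer}
Let $\Phi$ be a Laurent polynomial in $m+n$ variables over $\oC[q^{\pm1},\rho^{\pm1}]$. If $\Phi(w(\pt))=0$ identically in $(q,\rho)$ for each $\pt\in P(\mu)$, then $\Phi(J)=0$ on $\Sp_\mu$.
\end{lemma}

Indeed, for each path $\ps\notin P(\mu)$, choose an index $k(\ps)$ at which its weight differs from $\mu$. The operator $\Phi(J)\prod_\ps\bigl(J_{k(\ps)}-w_{k(\ps)}(\ps)\bigr)$ vanishes generically, and hence always. The product over $\ps$ is invertible on $\Sp_\mu$.

\section{Loop diagrams}\label{sec:loops}

Let $D(\lambda)$ be the number of diagonals of $\lambda$. In this section and the next, we assume that
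\begin{equation}\label{H}
e\geq3,\qquad D(\lambda')<e,\qquad D(\lambda)+f<e.
\end{equation}
This holds for all Specht modules if $e>\max(m,n,2)$. It implies that $D(\tl)<e$ for every path. By \ref{lemma:young}(b), the weight of a path then determines $W$. In this section, $\rho=q^r$, and the \emph{residues} $i_k\in\oZ/e\oZ$ of a weight are defined by $\mu_k=q^{i_k}$. For $e=\infty$, we read $e\oZ$ as $0$.

\subsection{The diagram of a weight}
We call the half-integer points of $\mathbb{R}/e\oZ$ \emph{sites}. A pair $(\nu',\nu)$ occurring on a path after at least $n$ steps is represented by black and white particles, placed respectively at the sites
\begin{equation*}
(\nu')^{T}_j-j+\tfrac12\quad(1\leq j\leq\lambda'_1),\qquad\qquad r-\nu^T_j+j-\tfrac12\quad(1\leq j\leq\tl_1).
\end{equation*}
By \eqref{H}, each color stays within an interval of at most $e$ sites, so particles of the same color never share a site. A black step $k$ moves one particle from $i_k-\frac12$ to $i_k+\frac12$. The particle is black for an addition and white for a removal. The total number of particles at each site and each time, which is $0$, $1$, or $2$, therefore depends only on the weight.

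The \emph{diagram} of a weight $\mu$ with $P(\mu)\neq\emptyset$ is drawn on $(\mathbb{R}/e\oZ)\times[n,m+n+1]$, with time running upward. Step $k$ is the horizontal segment from $i_k-\frac12$ to $i_k+\frac12$ at height $k$. A vertical segment is drawn over a site for as long as it carries exactly one particle. Each end of a step meets exactly one vertical segment. Hence the diagram is a disjoint union of simple curves: closed \emph{loops}, and \emph{lines} with ends on the boundary.

A path $\pt\in P(\mu)$ orients these curves. Black particles point up and white particles point down; additions point right and removals point left.

\begin{lemma}\label{lemma:cube}
Every loop bounds a disc. Let $A(\pt)$ be the set of loops that $\pt$ orients clockwise. Then $\pt\mapsto A(\pt)$ is a bijection from $P(\mu)$ to the set of all subsets of loops.
\end{lemma}

A loop winding around the cylinder would contain either additions of all $e$ residues or removals of all $e$ residues. This is excluded by $D(\lambda')<e$ and $f<e$. A path is determined by its weight and its orientation, and the orientation of the lines is fixed by the initial and final positions of the particles. The map is therefore injective.

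Conversely, reversing a loop exchanges the colors along it. This gives another history of noncolliding black particles and noncolliding white particles, with the same initial and final positions. A contractible loop has equally many additions and removals of each residue. Each color thus uses the same residues as before and stays within its interval, so the new history comes from a path. This proves the lemma.

We write $C\pt$ for the path obtained from $\pt$ by reversing a loop $C$. A loop is clockwise exactly when its lowest step is a removal.

\subsection{Exponents and signs}
We call a step \emph{solitary} if the moving particle was alone at its site. Equivalently, the vertical segment at the left end of the step lies below it. This property depends only on the weight.

\begin{lemma}\label{lemma:solitary}
A clockwise loop contains exactly one more solitary addition than solitary removals. In particular, each loop $C$ has an odd number $2n_C+1$ of solitary steps.
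\end{lemma}

To prove this, we classify the steps by their effect on the occupation numbers of the two sites. There are cups $(2,0)\to(1,1)$, caps $(1,1)\to(0,2)$, shifts $(1,0)\to(0,1)$, and steps $(2,1)\to(1,2)$. The solitary ones are the caps and the shifts. Let $\mathrm{cup}^\pm$, $\mathrm{cap}^\pm$, and $\mathrm{sh}^\pm$ be the numbers of additions ($+$) and removals ($-$) of each kind on a clockwise loop $C$. The disc bounded by $C$ lies below its additions and above its removals. Computing the Euler characteristic of the disc by sweeping downward gives
\begin{equation*}
\mathrm{cap}^+-\mathrm{cup}^+=1.
\end{equation*}
Next, we follow the number of empty sites inside $C$ as time increases. It starts and ends at zero. A loop inside $C$ has as many cups as caps, and makes no net contribution. The steps of $C$ itself then give
\begin{equation*}
\mathrm{cap}^--\mathrm{cup}^++\mathrm{sh}^--\mathrm{sh}^+=0.
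\end{equation*}
The lemma follows by subtracting the second equation from the first.

\subsubsection{}
For black steps $k\neq l$, we set $a_{kl}=1$ if $i_l=i_k-1$, $a_{kl}=-1$ if $i_l=i_k$, and $a_{kl}=0$ otherwise. An \emph{inversion} of a path is a pair $k<l$ such that step $k$ is an addition and step $l$ is a removal. We define
\begin{equation}\label{p-sg}
p(\pt)=\sum_{\text{inversions }(k,l)}a_{kl},\qquad\qquad\sg(\pt)=\prod_{C\in A(\pt)}(-1)^{n_C}.
\end{equation}

\begin{lemma}\label{lemma:N}
The number $N(\mu)=p(\pt)-|A(\pt)|$ is the same for all $\pt\in P(\mu)$. Up to a constant depending only on $\tl$, it equals $\sum_Cn_C$ plus the number of solitary additions on lines.
\end{lemma}

For a fixed addition $k$, the sum of $a_{kl}$ over the later removals is the net number of white particles that arrive at the site $i_k-\frac12$ after step $k$. This is the final number of white particles at that site, minus $1$ if step $k$ is not solitary. Hence $p(\pt)$ is a constant plus the number of solitary additions. By \ref{lemma:solitary}, a loop contains $n_C+1$ of these if it is clockwise and $n_C$ otherwise, which proves the lemma.

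\subsection{Exchanging two black steps}\label{exchange}
Let $k>n$, let $\mu'$ be $\mu$ with components $k$ and $k+1$ exchanged, and let $P_k(\mu)$ be the set of $\pt\in P(\mu)$ such that $s_k\pt$ is a path. We use \ref{lemma:young}(a) in each of the following cases.

\subsubsection{}\label{equal}
If $i_{k+1}=i_k$, the occupation numbers change as $(2,0)\to(1,1)\to(0,2)$. The two steps form a loop $C$ with $n_C=0$, and $s_k\pt=C\pt$.

\subsubsection{}\label{distant}
If $i_{k+1}-i_k\neq0,\pm1$, then $s_k$ is a bijection $P(\mu)\to P(\mu')$. The diagram changes by an isotopy, and $p$, $A$, and the $n_C$ are preserved.

\subsubsection{}\label{adjacent}
Let $i_{k+1}=i_k\pm1$. Then $P_k(\mu)$ consists of the paths in which the two steps have different types. Suppose it is nonempty. The site shared by the two steps is singly occupied before and after them. Its lower vertical segment is attached to the earlier step, and its upper one to the later step. The exchange therefore cuts the diagram at two points and reconnects it in the other way, compatibly with the orientations $\pt$ and $s_k\pt$. There are three possibilities:
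\begin{itemize}
\item a \emph{merge}: the steps lie on different components, at least one of them a loop, and these become one component;
\item a \emph{split}: the steps lie on one component, and the exchange is the inverse of a merge;
\item a \emph{crossover}: the steps lie on two different lines, which become two other lines.
\end{itemize}
We set $\chi=1$ if $i_{k+1}=i_k+1$ and $\chi=0$ otherwise. For $\pt\in P_k(\mu)$, we set $\tau(\pt)=1$ if step $k$ is an addition and $\tau(\pt)=-1$ if it is a removal, and define
\begin{equation*}
\sigma(\pt)=\tau(\pt)^{\chi}\sg(\pt)\sg(s_k\pt),\qquad\Delta=\chi+N(\mu)-N(\mu').
\end{equation*}

\begin{lemma}\label{lemma:surgery}
For a merge, $P_k(\mu')=P(\mu')$, $\Delta=0$, and $\sigma$ is constant on $P_k(\mu)$. For a split, $\Delta=1$ and $\sigma\tau$ is constant. For a crossover, $P_k(\mu')=P(\mu')$, both $\sigma$ and $\tau$ are constant, and $\Delta=(1+\tau)/2$.
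\end{lemma}

\subsubsection{Proof of~\ref{lemma:surgery}}
The assertions about $P_k(\mu')$ follow from \ref{lemma:cube}. The exchange creates or destroys one inversion, and \eqref{p-sg} gives $\chi+p(\pt)-p(s_k\pt)=(1+\tau(\pt))/2$. Hence
\begin{equation}\label{Delta}
\Delta=\tfrac12\bigl(1+\tau(\pt)\bigr)-|A(\pt)|+|A(s_k\pt)|.
\end{equation}
The loops that contain neither step are common to both diagrams, and they cancel from $\sigma$ and from \eqref{Delta}. This settles the crossover.

Suppose that a loop $C$ merges with a line. The line fixes $\tau$ and the orientation of $C$ on $P_k(\mu)$, so $\sigma$ is constant. The shared site has no vertical segment between heights $k$ and $k+1$. The upper side of step $k$ and the lower side of step $k+1$ thus border the same region. This region touches the line, so it is outside $C$. Whichever of the two steps belongs to $C$, it follows that $C$ is clockwise exactly when $\tau=1$. Then $\Delta=0$ by \eqref{Delta}.

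Suppose that loops $C_1$ and $C_2$ merge into $C$. The step leaving the shared site is solitary exactly when it comes first, and no other step is affected in this respect. Therefore $2n_C+1=(2n_{C_1}+1)+(2n_{C_2}+1)+(2\chi-1)$, that is,
\begin{equation*}
n_C=n_{C_1}+n_{C_2}+\chi.
\end{equation*}
Then $\Delta=0$ by \ref{lemma:N}. Reversing $C$ reverses both $C_1$ and $C_2$, and multiplies $\sigma$ by $(-1)^{\chi+n_{C_1}+n_{C_2}+n_C}=1$. Hence $\sigma$ is constant.

Finally, for a split, let $\Delta'$ and $\sigma'$ refer to the inverse merge. Then $\Delta+\Delta'=1$ and $\sigma(\pt)\tau(\pt)=(-1)^{1-\chi}\sigma'(s_k\pt)$. This completes the proof.

\section{Generalized seminormal bases}\label{sec:basis}

\subsection{The basis}
We continue to assume \eqref{H}, and first deal with the case where no eigenvalues coincide.

\begin{lemma}\label{lemma:K}
Let $K\supseteq\oC$ be a field, and let $\rho\in K^\times$ not be a power of $q$. Then \eqref{Tv} and \eqref{Ev} define an absolutely irreducible module $V_K$ with $J_kv_\pt=w_k(\pt)v_\pt$, and it is isomorphic to the Specht module $\Sp_K$ over $K$.
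\end{lemma}

For $\nu$ as in \ref{paths}, the contents of the addable and removable boxes are distinct and differ by at most $D(\nu)+1<e$. Together with \ref{lemma:young}, this shows that all coefficients in \eqref{Tv} and \eqref{Ev} are finite, that the off-diagonal ones are nonzero, and that distinct paths have distinct weights. The generic relations therefore specialize.

Paths with the same $\tl$ are connected by exchanges of steps. Any removable box of $\tl$ outside $\lambda$ can be made mobile and moved to the end of the first row. Thus all paths are connected, and $V_K$ is absolutely irreducible. By \ref{generic}, every word in the generators has the same trace on $V_K$ and on $\Sp_K$, so the two modules are isomorphic.

\subsubsection{}
For $\rho\notin q^{\oZ}$, the lemma provides a seminormal basis. To treat $\rho=q^r$, we set $\OO=\oC[[\eps]]$ and $K=\oC((\eps))$, and replace $\rho$ with $q^r(1+\eps)$. The $\OO$-span $\Sp_\OO$ of the link states is a lattice in $\Sp_K\cong V_K$, and $\Sp=\Sp_\OO/\eps\Sp_\OO$.

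Weights, residues, and diagrams always refer to $\eps=0$. For $\pt\in P(\mu)$, the operator $y_k=\mu_k^{-1}J_k-1$ multiplies $v_\pt$ by $\eps$ if step $k$ is a removal, and by $0$ otherwise. We define
\begin{equation}\label{basis}
b_\pt=\eps^{\,p(\pt)}\sum_{\substack{\ps\in P(\mu)\\ A(\ps)\supseteq A(\pt)}}\sg(\ps)\,v_\ps.
\end{equation}
For a loop $C$ with lowest step $k$, let $x_C=y_k$. It multiplies $v_\ps$ by $\eps$ if $C\in A(\ps)$, and by $0$ otherwise. Hence, by \ref{lemma:N},
\begin{equation}\label{monomial}
b_\pt=\prod_{C\in A(\pt)}x_C\cdot z_\mu,\qquad z_\mu=\eps^{N(\mu)}\sum_{\ps\in P(\mu)}\sg(\ps)\,v_\ps,\qquad x_C^2=\eps x_C.
\end{equation}

\subsubsection{Example}
Let $m=4$, $n=2$, $\lambda'=(1,1)$, $\lambda=\emptyset$, and $r=1$, and let $W$ be a column. There are six such paths, which we write as words in $+$ (addition) and $-$ (removal). Their black residues are $(0,0,1,1)$ or $(0,1,0,1)$, with the respective diagrams
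\begin{equation*}
\begin{tikzpicture}[scale=.55,thick]
\draw (0,1) rectangle (1,2);
\draw (1,3) rectangle (2,4);
\draw (7,1)--(8,1)--(8,2)--(9,2)--(9,4)--(8,4)--(8,3)--(7,3)--cycle;
\end{tikzpicture}
\end{equation*}
The first has two loops with $n_C=0$, and the second has one loop with $n_C=1$. The two vectors $z_\mu$ are
\begin{equation*}
\eps^{-2}(v_{+-+-}+v_{-++-}+v_{+--+}+v_{-+-+}),\qquad\eps^{-1}(v_{++--}-v_{--++}).
\end{equation*}

\subsection{The $\qwB_{m,n}$ action}\label{action}
We list the formulas over $\OO$. They are proved in \ref{proof-action}.

\subsubsection{}\label{y-action}
For a step $k$ on a loop $C$, we have $y_k=x_C$ if it has the same type as the lowest step of $C$, and $y_k=\eps-x_C$ otherwise. For all other steps, $y_k$ is the constant $0$ or $\eps$.

\subsubsection{}\label{h-action}
For $k<n$, the generator $T_k$ acts by \eqref{Tv} with $b$ in place of $v$.

\subsubsection{}\label{g-action}
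Let $k>n$. If $i_k=i_{k+1}$ and $C$ is the loop in \ref{equal}, then
\begin{equation}\label{T-equal}
T_kb_\pt=\begin{cases}b_\pt,&C\notin A(\pt),\\ -q\,b_\pt-(1-q-q\eps)\,b_{C\pt},&C\in A(\pt).\end{cases}
\end{equation}
If $i_k\neq i_{k+1}$, then on the span of the $b_\pt$ with $\pt\in P(\mu)$, we have
\begin{equation}\label{T-psi}
T_k=\bigl((1-q)J_{k+1}+\psi_kQ\bigr)(J_{k+1}-J_k)^{-1}.
\end{equation}
Here $Q=\mu_{k+1}$ if $i_{k+1}=i_k+1$, and $Q=J_{k+1}-qJ_k$ otherwise. The operator $\psi_k$ satisfies $\psi_ky_l=y_{s_k(l)}\psi_k$, and is thus determined by $\psi_kz_\mu$. This vector is zero if $P_k(\mu)$ is empty. Otherwise, in the notation of \ref{exchange},
\begin{equation}\label{psi}
\psi_kz_\mu=\begin{cases}
z_{\mu'}&\text{if } i_{k+1}\neq i_k\pm1,\\
\sigma\,z_{\mu'}&\text{for a merge},\\
\sigma\tau\,(y_k-y_{k+1})\,z_{\mu'}&\text{for a split},\\
\sigma\,\eps^{(1+\tau)/2}\,z_{\mu'}&\text{for a crossover}.
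\end{cases}
\end{equation}

\subsubsection{}\label{E-action}
For a path with a mobile element, let $\Sigma(\pt)=\sg(\pt)\sum_{\ps\in\Orb(\pt)}\sg(\ps)\,c(\ps)\,b_\ps$. Then
\begin{equation}\label{Eb}
Eb_\pt=\begin{cases}
\bigl(1-w_{n+1}(\pt)\bigr)\Sigma(\pt)&\text{if $\pt$ has a mobile element},\\
-\Sigma(C\pt)&\text{if $\pt$ has none, but $C\pt$ has one for a loop $C$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{Thm}\label{Thm:main}
Assume \eqref{H} and let $\rho=q^r$. For a suitable isomorphism $\Sp_K\cong V_K$, the vectors \eqref{basis} form an $\OO$-basis of $\Sp_\OO$. Their images form a generalized seminormal basis of the Specht module $\Sp$, on which $\qwB_{m,n}$ acts by the formulas in \ref{action} with $\eps=0$.

In particular, $\Sp_\mu$ is free of rank one over $\oC[x_C]/(x_C^2)$, where $C$ ranges over the loops of $\mu$. For $\pt\in P(\mu)$, we have
\begin{equation}\label{Jordan}
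J_kb_\pt=\begin{cases}\mu_k\,(b_\pt\pm b_{C\pt})&\text{if step $k$ lies on a loop $C\notin A(\pt)$},\\ \mu_k\,b_\pt&\text{otherwise},\end{cases}
\end{equation}
with the plus sign if step $k$ of $\pt$ is an addition and the minus sign if it is a removal.
\end{Thm}

\subsection{Proof}
Let $M\subset V_K$ be the $\OO$-span of the $b_\pt$. We show that $M$ is a submodule, locate $\Sp^0$ inside it, and then compare $M$ with $\Sp_\OO$ by a determinant.

\subsubsection{The formulas for the action}\label{proof-action}
The statements in \ref{y-action} follow from \ref{lemma:cube}. They show that $M=\bigoplus_\mu\OO[y]z_\mu$, and that each summand is stable under rational functions of the $y_k$ that are regular at the origin. Next, \ref{h-action} holds because exchanging white steps changes neither the diagram nor $p$.

Suppose that $i_k=i_{k+1}$, and let step $k$ of $\ps$ be a removal. Then \eqref{Tv} gives
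\begin{equation*}
T_k(v_\ps+v_{C\ps})=v_\ps+v_{C\ps},\qquad T_kv_\ps=-q\,v_\ps-(1-q-q\eps)\,\eps^{-1}(v_\ps+v_{C\ps}).
\end{equation*}
Since $n_C=0$, this implies \eqref{T-equal}.

Suppose that $i_k\neq i_{k+1}$. Let $\pi_kv_\ps=v_{s_k\ps}$ and $\psi_k=\pi_k\,(y_{k+1}-y_k)^\chi$, where $\chi=1$ if $i_{k+1}=i_k+1$ and $\chi=0$ otherwise. Then \eqref{T-psi} is a rewriting of \eqref{Tv}. The first line of \eqref{psi} follows from \ref{distant}. For $i_{k+1}=i_k\pm1$ and $\ps\in P_k(\mu)$, the coefficient of $v_{s_k\ps}$ in $\psi_kz_\mu$ is $(\tau(\ps)\eps)^\chi\eps^{N(\mu)}\sg(\ps)$. This is $\sigma(\ps)\eps^\Delta$ times its coefficient in $z_{\mu'}$. Moreover, $y_k-y_{k+1}$ multiplies $v_{s_k\ps}$ by $\tau(\ps)\eps$, and kills the vectors labeled by $P(\mu')\setminus P_k(\mu')$. The other three lines of \eqref{psi} now follow from \ref{lemma:surgery}.

It remains to prove \eqref{Eb}. Within $P(\mu)$, the presence of a mobile element depends only on the type of step $n+1$. Suppose that $\pt$ has one. Then a loop through step $n+1$, if there is one, is clockwise, so all paths occurring in $b_\pt$ have a mobile element.

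Moving this element to a given new position is a bijection between the paths with a mobile element in $P(\mu)$ and those of another weight. It preserves all steps after step $n+1$. It also preserves $p$, because step $n+1$ is in no inversion. By \ref{lemma:cube}, the loops avoiding step $n+1$ are the minimal nonempty sets of steps whose types can be changed within these sets of paths. The bijection thus preserves these loops and their orientations. It preserves their numbers $n_C$ as well, because a loop is determined by its steps: at each site, the ends of its steps are joined in consecutive pairs. Hence the bijection takes the terms of $b_\pt$ to those of the corresponding $b_\ps$, $\ps\in\Orb(\pt)$, up to the common sign $\sg(\pt)\sg(\ps)$. The first line of \eqref{Eb} follows from \eqref{Ev}.

In the second case of \eqref{Eb}, the loop $C$ passes through step $n+1$, which in $\pt$ is the first addition. Thus $i_{n+1}=0$ and $1-w_{n+1}(C\pt)=-\eps$. The terms of $b_\pt$ with a mobile element add up to $\eps^{-1}b_{C\pt}$, which gives the second line. In the third case, there are no such terms.

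\subsubsection{The nested link states}\label{proof-nested}
Let $V^0$ be the $\OO$-span of the $v_\pt$ with $\pt$ free of inversions. We claim that the isomorphism $\Sp_K\cong V_K$ can be rescaled so that
\begin{equation}\label{sandwich}
\Sp^0_\OO\subseteq V^0\subseteq\Sp_\OO.
\end{equation}

Let $u\in\Sp^0_K$. Then $J_{n+j}u=\rho J_{n+1-j}^{-1}u$ for $1\leq j\leq f$. For $j=1$, this holds because $u$ is in the image of $E$. The induction step follows from \eqref{JM} and \eqref{nested}:
\begin{equation*}
J_{n+j+1}u=q^{-1}g_jJ_{n+j}h_ju=q^{-1}\rho\,h_jJ_{n+1-j}^{-1}h_ju=\rho J_{n-j}^{-1}u.
\end{equation*}
Here $\rho\notin\oC$, and the removable boxes of each diagram involved have distinct residues. Hence $u$ is a combination of \emph{mirror paths}, those in which step $n+j$ undoes step $n+1-j$ for all $j\leq f$. A mirror path has no inversions. It is given by standard tableaux $B$, $W_0$, and $R$ of the respective shapes $\lambda'$, $\lambda$, and $\tl/\lambda$.

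We fix $B$ and $W_0$. Suppose that $R$ and $R'$ differ by an exchange of steps $n-j$ and $n-j+1$. We compare the two sides of $g_ju=h_ju$ at the path whose white steps come from $R'$ and whose black steps come from $R$. This shows that the coefficients of $R$ and $R'$ in $u$ are proportional, with a nonzero complex factor depending only on $R$ and $R'$. By \eqref{Ev}, the same is true if $R$ and $R'$ differ in the position of their last box. As in the proof of \ref{lemma:K}, these two kinds of moves connect all the $R$.

Consequently, there is at most one free coefficient for each pair $(B,W_0)$. The number of these pairs is $\dim\Sp^0$. Hence $\Sp^0_K$ has a basis
\begin{equation*}
u_{B,W_0}=\sum_R\gamma_R\,v_{B,W_0,R},\qquad\gamma_R\in\oC\setminus\{0\}.
\end{equation*}
The generators $g_j$ and $h_j$ with $j>f$ act on this basis by the complex seminormal matrices of shapes $\lambda'$ and $\lambda$. By \ref{lemma:young}, this action is irreducible over $\oC$, so it generates the full matrix algebra. The invariant lattice $\Sp^0_\OO$ is therefore a multiple of the $\OO$-span of the $u_{B,W_0}$. We rescale so that the two coincide, which gives the first inclusion in \eqref{sandwich}.

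The tableau $W$ is determined by the eigenvalues of $J_1,\dots,J_n$, which are complex numbers. Applying polynomials in these elements to $u_{B,W_0}$, we find that $v_\pt\in\Sp_\OO$ for every mirror path. Applying the $h_i$ and the same projections, we can replace $W$ with any standard tableau of the same shape. All paths without inversions arise in this way, which gives the second inclusion.

\subsubsection{The end of the proof of~\ref{Thm:main}}
If $\pt$ has no inversions, then $p(\pt)=0$ and every loop is clockwise, so $b_\pt=\pm v_\pt$. Thus $V^0\subseteq M$. Since $\Sp^0_\OO$ generates $\Sp_\OO$ and $M$ is a submodule, we have $\Sp_\OO\subseteq M$.

Any path $\pt$ is obtained from a path $\pt_0$ without inversions by exchanges that each create one inversion. We apply the corresponding $T_k$ to $v_{\pt_0}\in\Sp_\OO$. By \eqref{Tv}, the result is
\begin{equation*}
\prod_{\text{inversions }(k,l)\text{ of }\pt}\zeta\bigl(w_l(\pt)/w_k(\pt)\bigr)\cdot v_\pt+(\text{paths with fewer inversions}).
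\end{equation*}
The factor $\zeta(w_l/w_k)$ has order $a_{kl}$ in $\eps$. These elements of $\Sp_\OO$ therefore have a determinant of order $\sum_\pt p(\pt)$ with respect to the basis $v_\pt$. By the triangularity of \eqref{basis}, so do the $b_\pt$. Hence $\Sp_\OO=M$.

Setting $\eps=0$ in \eqref{monomial} and \ref{y-action} gives the description of $\Sp_\mu$ and formula \eqref{Jordan}. The latter shows that the basis is generalized seminormal, and the theorem is proved.

\subsection{Scalar product and simple modules}
By \eqref{Tv}, the invariant form in \ref{generic} satisfies
\begin{equation}\label{norm-ratio}
(v_{s_k\pt},v_{s_k\pt})=\frac{\zeta(x^{\mp1})}{\zeta(x^{\pm1})}\,(v_\pt,v_\pt).
\end{equation}
By \eqref{Ev}, the norm $(v_\pt,v_\pt)$ is proportional to $(1-w_{n+1}(\pt))/c(\pt)$ along an orbit. These ratios are finite and nonzero in $K$, so the form is defined on $V_K$. They also allow us to normalize it so that, for each path without inversions, the norm is a nonzero complex multiple of $\prod_{\text{removals }l}(1-w_l(\pt))$.

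For a weight $\mu$ with $\ell$ loops, we choose $\pt\in P(\mu)$ and set
\begin{equation*}
d(\mu)=\#\{\text{removals of residue }0\}+\sum_{\text{inversions }(k,l)}(a_{kl}+a_{lk})+\ell-2|A(\pt)|.
\end{equation*}

\begin{thm}\label{thm:form}
The number $d(\mu)$ is independent of $\pt$, and the Gram matrix of the $b_\pt$, $\pt\in P(\mu)$, is $\eps^{d(\mu)}$ times a matrix invertible over $\OO$. Hence the Jantzen filtration of $\Sp$ consists of the subspaces $\bigoplus_{d(\mu)\geq j}\Sp_\mu$. If $e>\max(m,n,2)$, then every simple module has a generalized seminormal basis, formed by the $b_\pt$ with the least value of $d$ in a Specht module.
\end{thm}

\subsubsection{Proof of~\ref{thm:form}}
By \eqref{norm-ratio} and the normalization, the order of $(v_\pt,v_\pt)$ in $\eps$ is
\begin{equation*}
\#\{\text{removals of residue }0\}+\sum_{\text{inversions }(k,l)}(a_{lk}-a_{kl})=d(\mu)-2N(\mu)-\ell.
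\end{equation*}
We call two black steps \emph{rigid} if they have the same type and their boxes lie on the same diagonal or on neighboring diagonals. Such boxes occur in the same order on all paths. By \eqref{norm-ratio}, for fixed $W$ the norm is proportional to $\prod\zeta(w_l/w_k)^{-1}$, with the product over the nonrigid pairs of black steps $k<l$.

We write $\zeta(w_l/w_k)=(y_k-y_l)^{a_{kl}}U_{kl}$, where $U_{kl}$ is a rational function of $y_k$ and $y_l$ that is regular and nonzero at the origin. Let $U=\prod_{k<l}U_{kl}$, with the product over all pairs of black steps. The contributions of the rigid pairs to $U$ and to $\sum_{k<l}a_{kl}$ are constant on $P(\mu)$. For any other pair with $a_{kl}\neq0$, the value of $y_k-y_l$ is $-\eps$ if the pair is an inversion and $\eps$ if it is not. Hence, on $P(\mu)$, the norm is a constant multiple of $(-1)^{p(\pt)}U(\pt)^{-1}$, and so of $(-1)^{|A(\pt)|}U(\pt)^{-1}$. In particular, its order is constant, and so is $d(\mu)$.

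Let $H$ be a polynomial of degree at most one in each $x_C$, and let $[H]$ be its coefficient of $\prod_Cx_C$. Then $\sum_\pt(-1)^{|A(\pt)|}H(\pt)=(-\eps)^\ell[H]$. For $F,F'\in\OO[x_C]/(x_C^2-\eps x_C)$, it follows that
\begin{equation*}
(Fz_\mu,F'z_\mu)=(\text{a unit})\cdot\eps^{d(\mu)}\,[U^{-1}FF'].
\end{equation*}
The pairing $[U^{-1}FF']$ is nondegenerate modulo $\eps$. This proves the statements about the Gram matrix and the filtration.

Finally, the Specht modules are the cell modules of a cellular structure whose anti-involution fixes the generators \cite{RS}. Every simple module is the quotient of a cell module by the radical of its nonzero cell form \cite{GL}. Over $K$, the cell form is proportional to ours by \ref{lemma:K}. Its radical at $\eps=0$ is thus the sum of the $\Sp_\mu$ with $d(\mu)$ not minimal.

\section{Arbitrary roots of unity}\label{sec:roots}

We now drop assumption \eqref{H} and work over $\oC$. Congruences are modulo $e$.

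\subsection{Two sources of Jordan blocks}
The first is a standard fact about affine Hecke algebras.

\begin{lemma}\label{lemma:equal}
Let $k\neq n$ and $\mu_k=\mu_{k+1}$. Then $\Sp_\mu$ is stable under $T_k$. Neither $J_k$ nor $J_{k+1}$ is scalar on any nonzero subspace of $\Sp_\mu$ that is stable under $T_k$ and $J_k$.
\end{lemma}

Stability follows from the commutation relations in \ref{special}. If one of the two elements is scalar on such a subspace, then the other is $\mu_k(q^{-1}T_k^2)^{\pm1}$ by \eqref{JM}. The eigenvalues of this operator are among $\mu_kq^{\pm1}$, which differ from $\mu_k$. This contradiction proves the lemma.

\subsubsection{}\label{wall}
The second source is the wall. Let $f\geq1$, and let $\Phi$ be a polynomial in $J_1,\dots,J_{n-1}$. Then, for all $(q,\rho)$,
\begin{equation}\label{trace}
\tr_{\Sp}\bigl(\Phi\,(z-J_n)^{-1}E\bigr)=\sum_{\nu}m_\nu\sum_{W'}\Phi(W')\Bigl(\bigl(1-\tfrac{\rho}{z}\bigr)G_\nu(z)-\tfrac{\rho}{z}\Bigr).
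\end{equation}
Here $\nu\supseteq\lambda$ has $n-1$ boxes, $W'$ runs over the standard tableaux of shape $\nu$, and $\Phi(W')$ is the value of $\Phi$ at the weight of $W'$. The integer $m_\nu>0$ is the number of ways to complete a path that is at $(\emptyset,\nu)$ after step $n+1$.

It suffices to check \eqref{trace} generically. We have $G_\nu(0)=-1$, because the addable and the removable boxes have the same sum of contents. The bracket is therefore regular at $z=0$ and vanishes at infinity. Its partial fraction expansion is the sum of $(1-\rho/w_n(\pt))\,c(\pt)/(z-w_n(\pt))$ over an orbit, as required by \eqref{Ev}.

\medskip
We call a Young diagram \emph{thin} if it has at most $e$ diagonals or consists of a single row or a single column.

\begin{Thm}\label{Thm:diag}
For arbitrary $q$ and $\rho$, the Specht module $\Sp$ has a seminormal basis if and only if the following three conditions hold:
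\begin{enumerate}
\item $\lambda'$ is thin;
\item $\lambda$ is thin if $f=0$, and $D(\lambda)+f<e$ if $f\geq1$;
\item $\rho\neq q^{\Gamma(\Box')+\Gamma(\Box)}$ whenever $\Box'\in\lambda'$ and $\Box\in\tl/\lambda$ for a diagram $\tl\supseteq\lambda$ with $n$ boxes.
\end{enumerate}
In that case, the joint spectrum of the $J_k$ is simple.
\end{Thm}

\subsection{Proof}
Assume (1)--(3), and let two paths first differ at step $k$. We show that the values of $w_k$ differ. If $k\leq n$ and $f\geq1$, this follows from \ref{lemma:young}(b). If $k\leq n$ and $f=0$, or if $k>n$ and the steps have the same type, the two boxes are incomparable in one of the thin diagrams $\lambda$, $\lambda'$, $\tl$, and \ref{lemma:young}(c) applies. In the remaining case, we use (3). Thus all weight spaces are one-dimensional.

Conversely, suppose that (1) or (3) fails, or that some $\tl$ is not thin. Two incomparable boxes of a diagram can be placed at consecutive steps, and so can any addition and any removal. Hence some weight has $\mu_k=\mu_{k+1}$ with $k\neq n$, and there is no seminormal basis by \ref{lemma:equal}.

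If $f\geq1$ and $D(\lambda)+f>e$, we can add $f$ boxes to the first row and column of $\lambda$ so as to obtain a diagram that is not thin. Only the case $f\geq1$, $D(\lambda)+f=e$ remains. Then all $\nu$ in \eqref{trace} have $D(\nu)<e$, and one of them has $D(\nu)=e-1$. By \ref{lemma:young}(b), we can choose $\Phi$ so as to isolate a single $W'$ of this last shape. The two extreme addable boxes of $\nu$ have contents differing by $e$, and the contents of the removable boxes lie strictly between them. Hence $G_\nu$ has a double pole at some $z=\xi$. For $\rho\neq\xi$, Eq.~\eqref{trace} shows that $J_n$ is not diagonalizable. The matrix of $J_n$ is independent of $\rho$, so this holds for all $\rho$. The theorem is proved.

\subsection{An obstruction to a common Jordan form}
The next lemma shows that the Jordan forms of three Jucys--Murphy elements can be incompatible.

\begin{lemma}\label{lemma:obstruction}
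Let $k\neq n$, $\mu_k=\mu_{k+1}$, and $l\neq k,k+1$. Suppose that on $\Sp_\mu$ we have $y_l\neq0$ and $J_k+J_{k+1}=\phi(J_l)$, where $\phi$ is a Laurent polynomial with $\phi'(\mu_l)\neq0$. Then $\Sp$ has no generalized seminormal basis.
\end{lemma}

On $\Sp_\mu$, the operator $y_k+y_{k+1}$ is $y_l$ times an invertible polynomial in $y_l$. Let $s\geq1$ be maximal with $y_l^s\neq0$. Suppose that a generalized seminormal basis exists, and let $b\in\Sp_\mu$ be a basis vector with $y_l^sb\neq0$. The span $Z$ of $y_lb,\dots,y_l^sb$ is spanned by basis vectors, and $y_kb+y_{k+1}b$ is a nonzero element of $Z$. Both summands are multiples of basis vectors. If one of them were outside $Z$, they would have to cancel. Thus $y_kb\in Z$, and hence $y_ky_l^sb=0$.

It follows that $y_k$ vanishes on $y_l^s\Sp_\mu$. This subspace is nonzero and stable under $T_k$, contrary to \ref{lemma:equal}.

\begin{Thm}\label{Thm:range}
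If $n<e$ and $m\leq e+1$, then every Specht module of $\qwB_{m,n}$ has a generalized seminormal basis for every $\rho$. If $m\geq3$ and one of these inequalities fails, then for some $\rho\in q^{\oZ}$ there is a Specht module with no generalized seminormal basis.
\end{Thm}

\subsection{Proof}

\subsubsection{}
Let $n<e$ and $m\leq e+1$. If \eqref{H} holds, we apply \ref{lemma:K} or \ref{Thm:main}. Otherwise, either $D(\lambda')\geq e$, or $e=2$ and $m\leq2$. A weight still determines $W$, and a path with a given $W$ is an ordering of the $m$ boxes of $\lambda'$ and $\tl/\lambda$. If $D(\lambda')\geq e$, these boxes give at least $e\geq m-1$ distinct eigenvalues. In both cases, therefore, $\dim\Sp_\mu\leq2$. Commuting nilpotent operators on such a space are multiples of a single operator, so the required basis exists.

For the converse, we apply \ref{lemma:obstruction} in three cases.

\subsubsection{}
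Let $n<e$ and $m\geq e+2$. We take $f=1$, $\lambda=(n-1)$, $\lambda'=(m-2,1)$, and $\rho=q^{2-n}$. Let $W$ be a row, so that the removal has residue $1$. There is a weight whose black residues begin with
\begin{equation*}
0,\,-1,\,\dots,\,2-e,\;1,\,1,\,1.
\end{equation*}
On each path of this weight, the first $e-1$ black steps add boxes to the first row. The next three are, in some order, the removal and the additions of the boxes $(2,1)$ and $(1,e)$. By \ref{lemma:transfer}, the sum of the corresponding three Jucys--Murphy elements is scalar on the weight space. The third element is not scalar by \ref{lemma:equal}, and \ref{lemma:obstruction} applies.

\subsubsection{}
Let $n\geq e$, $n\equiv1$, and $m\geq3$. We take $f=2$, $\lambda=(n-2)$, $\lambda'=(m-2)$, and $\rho=q$. Both boxes addable to $\lambda$ have content $\equiv1$, so there is a weight whose black residues begin with $0,0,0$. On each path of this weight, at most one of these three steps is an addition. The two removed boxes have congruent contents, so they are not adjacent and are the two boxes addable to $\lambda$. Thus $J_{n+1}+J_{n+2}+J_{n+3}$ is scalar on the weight space, and we conclude as before.

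\subsubsection{}\label{last-case}
Let $n\geq e$, $n\not\equiv1$, and $m\geq2$. We take $f=1$, $\lambda'=(m-1)$, and
\begin{equation*}
\lambda=(n-1),\ \ \xi=q\quad\text{if }n\equiv0,\qquad\qquad\lambda=(e,1^{n-1-e}),\ \ \xi=1\quad\text{otherwise}.
\end{equation*}
In both cases, $\lambda$ has two addable boxes with $q^\Gamma=\xi$ and no such removable box. By \eqref{trace} with $\Phi=1$ and $\rho\neq\xi$, there is $u\in\Sp^0$ such that $(z-J_n)^{-1}u$ has a multiple pole at $\xi$. This last statement does not involve $\rho$, and we now set $\rho=\xi$.

The relations $J_nJ_{n+1}u=\rho u$ and $J_{n+2}u=u$ hold on $\Sp^0$ generically, by \eqref{nested} and \eqref{Ev}, and hence always. Taking a weight component of $u$, we obtain a weight with $(\mu_n,\mu_{n+1},\mu_{n+2})=(\xi,1,1)$ such that $y_n\neq0$ on $\Sp_\mu$.

On each path of this weight, step $n$ adds the box of $\tl/\lambda$, because $\lambda$ has no removable box with eigenvalue $\xi$. Steps $n+1$ and $n+2$ are, in some order, the removal of this box and the first addition. By \ref{lemma:transfer}, we have
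\begin{equation*}
J_{n+1}+J_{n+2}=1+\rho J_n^{-1}
\end{equation*}
on $\Sp_\mu$, and \ref{lemma:obstruction} applies with $l=n$. This completes the proof of \ref{Thm:range}.

\section{Outlook}

We have described the common Jordan structure of the Jucys--Murphy elements at $\rho=q^r$ and found, for $m\geq3$, the algebras whose Specht modules always admit a common Jordan basis.

Two classification questions are not settled here. The first is the converse in \ref{Thm:range} for $m\leq2$: the argument in \ref{last-case} covers $m=2$ with $n\not\equiv1$, and we have no necessary condition for $m=1$. The second is to decide which individual Specht modules outside the range \eqref{H} have a generalized seminormal basis. It contains the same question for Hecke algebras at roots of unity.

It would also be useful to have an analogue of \eqref{basis} for projective modules. The arc-algebra description in \cite{BS5} suggests that it should be labeled by pairs of paths, with the two loop diagrams glued along their upper boundaries. Such a formula might help extend the bimodule decomposition in \cite{BKT} to other superalgebras.

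\appendix
\section{Young diagrams}

\subsection{}\label{notation}
As in \cite{ST}, the content of the box in row $i$ and column $j$ is $\Gamma=i-j$. We write $\lambda_j$ and $\lambda^T_j$ for the lengths of the $j$th row and the $j$th column. The number of diagonals is $D(\lambda)=\lambda_1+\lambda^T_1-1$, with $D(\emptyset)=0$. Two boxes are \emph{incomparable} if one lies strictly above and strictly to the right of the other. Two consecutive entries of a standard tableau can be exchanged if and only if their boxes are incomparable, which for such entries means that their contents differ by at least $2$.

\begin{Lemma}\label{lemma:young}
\textup{(a)} Let $D(\lambda)<e$. If the difference of the contents of two boxes of $\lambda$ is congruent to $0$, $1$, or $-1$ modulo $e$, then it is equal to that number, and the boxes are comparable.

\textup{(b)} Standard tableaux whose shapes have fewer than $e$ diagonals are distinguished by their sequences of contents modulo $e$.

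\textup{(c)} A diagram is thin if and only if no two of its incomparable boxes have congruent contents.
\end{Lemma}

Contents in $\lambda$ differ by at most $D(\lambda)-1$, and those of incomparable boxes differ by at least $2$. This gives (a) and the ``only if'' part of (c). A diagram that is not thin contains boxes $(1,a+1)$ and $(b+1,1)$ with $a,b\geq1$ and $a+b=e$, which gives the rest of (c).

For (b), let two tableaux first differ by the boxes they add to a diagram $\nu$. The contents of these boxes differ by at most $D(\nu)+1\leq e$. If they are congruent, then $D(\nu)=e-1$ and the boxes are the two extreme addable ones. Adding either of them produces $e$ diagonals, which is excluded.

\end{document}
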